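\documentclass{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\inv}{^{-1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dbl}[1]{\langle #1\rangle}

\begin{document}
\title{Fixed-parameter algorithms for the interleaving distance of Reeb graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the interleaving distance between Reeb graphs can be computed exactly in fixed-parameter time. Previously this was known for merge trees.
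If no level set has more than $w$ points, our algorithm takes $2^{O(w^3\log w)}\,n\log^2 n$ time, however many loops the graphs have.
For wider graphs we use the local width $k$, which counts only those points of a level set that are connected to each other at the scale of the distance.
The distance is fixed-parameter tractable in $k$ together with the number of loops, and in $k$ alone when one of the graphs has bounded treewidth.
We also prove that it is NP-hard for constant $k$ when one of the graphs is planar.
Unless $\mathrm{P}=\mathrm{NP}$, this determines exactly the minor-closed restrictions on one input that make the problem tractable in $k$.
All results hold for the whole family of truncated interleaving distances.
The main tool is a normal form for interleavings, in which the two maps communicate only through a sparse set of points that can be listed in advance.
\end{abstract}

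\section{Introduction}

The Reeb graph \cite{Reeb} of a real valued function is obtained by shrinking each component of each level set to a point.
For reasonable inputs the result is a finite graph $G$ with a height function $f\colon G\to\R$.
It is a standard summary in shape analysis and visualization \cite{Biasotti}, and many of its uses require measuring how far apart two such summaries are.

Several metrics serve this purpose; see \cite{Bollen} for a survey.
The interleaving distance $d_I$ of de Silva, Munch and Patel \cite{dSMP} asks for maps from each graph into a smoothing of the other that are mutually inverse up to further smoothing.
Chambers, Munch and Ophelders \cite{CMO} combined smoothing with truncation to obtain a family $d_I^m$, $m\in[0,1]$, with $d_I^0=d_I$.
Bauer, Bjerkevik and Fluhr \cite{BBF} then proved tight constant-factor bounds between $d_I$, the functional distortion distance \cite{BGW}, and the universal distance \cite{BLM}.
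The relations among these metrics are thus well understood.

Much less is known about computing them.
Deciding whether $d_I=0$ is graph isomorphism complete \cite{dSMP,BB}, and computing $d_I$ is NP-hard already for merge trees \cite{Agarwal,TW}.
Chambers, Munch and Ophelders pointed to fixed-parameter algorithms as a way forward, citing two results.
Farahbakhsh Touli and Wang \cite{TW} compute $d_I$ for merge trees, with the total degree of a ball of radius $d_I$ as the parameter.
Stefanou \cite{Stefanou} treats isomorphism of Reeb graphs with few loops.
Later work changes the distance by prescribing an order on the input \cite{BOSV}, or attacks discretized graphs with integer programming \cite{ILP,FDmaps}.
To our knowledge, no fixed-parameter algorithm for $d_I$ has been given beyond merge trees, even for contour trees.

In this paper, we give such algorithms for general Reeb graphs and for every $d_I^m$.
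If the level sets have bounded size, the distance can be computed exactly in near-linear time.
If they are only locally bounded, it can be computed in polynomial time as long as one of the graphs has bounded treewidth.
The treewidth condition holds for the Reeb graphs of all piecewise linear functions on a fixed compact domain.
Neither the local bound nor the treewidth condition can be dropped.

Two features separate Reeb graphs from merge trees.
First, the algorithm of \cite{TW} replaces an interleaving by a single map, which is possible because upward paths in a merge tree are unique.
We have to keep both maps, and the value of one at height $t$ constrains the other over a whole window of heights.
That window may contain arbitrarily many vertices even when all level sets are small.
Our main structural result is that the maps can be folded, at no cost, until they interact through only a bounded number of points per window.
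The folding acts on small pendant trees of the smoothing, of the kind removed by truncation in \cite{CMO}, and resembles the elder rule of persistence.
Second, a Reeb graph with large level sets cannot be swept by height.
We instead run a dynamic program over separators, an idea used for bounded-degree subgraph isomorphism by Matou\v{s}ek and Thomas \cite{MT} and for low-distortion bijections in \cite{KRS,GKM}.
A further geometric argument keeps the number of loops out of the exponent.

\subparagraph{Outline}
Section~\ref{sec:overview} gives the background and states the results.
Section~\ref{sec:decision} reduces the computation to a decision problem, and Section~\ref{sec:normal} proves the normal form.
The algorithms are in Sections~\ref{sec:width} and~\ref{sec:local}, and the hardness proof is in Section~\ref{sec:hard}.
We close with open questions in Section~\ref{sec:conclusion}.

\section{Overview of results}\label{sec:overview}

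\subsection{Background: Reeb graphs, slabs, and interleavings}

A \emph{Reeb graph} $(G,f)$ is a finite multigraph, regarded as a topological space, with a continuous \emph{height function} $f$ that is linear and nonconstant on each edge.
A \emph{morphism} is a continuous map that preserves heights.
Throughout, $(G,f)$ and $(H,h)$ are connected Reeb graphs, each with at least one edge and with rational vertex heights, and $n$ is their total number of vertices and edges.
Running times count arithmetic operations, all on numbers of polynomial bit length.

The \emph{extent} of a connected subset is the length of its interval of heights.
A \emph{slab} is the preimage of a closed interval.
Since our graphs are connected, a component of a slab either is the whole graph or reaches one of the two boundary levels.

For $x\in G$ and $|t-f(x)|\le\delta$, let $[x]^\delta_t$ be the component of $x$ in $f\inv[t-\delta,t+\delta]$.
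The \emph{smoothing} $S_\delta G$ is the quotient of $\{(x,t): |t-f(x)|\le\delta\}$ that identifies $(x,t)$ with $(x',t)$ when $[x]^\delta_t=[x']^\delta_t$.
It is a Reeb graph with height function $t$ \cite{dSMP}.
A point of $S_\delta G$ at a given height is thus a subset of $G$, and we treat it as one.
The monotone path $t\mapsto[x]^\delta_t$ is the \emph{track} of $x$.
Given $\e>0$, we abbreviate
\[
[x]_t=[x]_t^{\e},\qquad \dbl{x}_t=[x]_t^{2\e}.
\]
A morphism $\phi\colon G\to S_\e H$ induces a morphism $\Phi\colon S_\e G\to S_{2\e}H$, where $\Phi([x]_t)=\dbl{y}_t$ for any $y\in\phi(x)$.
Likewise $\psi\colon H\to S_\e G$ induces $\Psi$.

\begin{definition}
Let $m\in[0,1]$. An \emph{$\e$-interleaving of slope $m$} is a pair of morphisms $\phi\colon G\to S_\e H$ and $\psi\colon H\to S_\e G$ such that
\begin{equation}\label{eq:inter}
\Psi(\phi(x))=\dbl{x}_{f(x)}\quad\text{and}\quad \Phi(\psi(y))=\dbl{y}_{h(y)}\qquad\text{for all }x\in G,\ y\in H,
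\end{equation}
and which satisfies the \emph{slope condition}: each value of $\phi$ or $\psi$ at height $t$ contains a point whose height is within $(1-m)\e$ of $t$.
The distance $d_I^m(G,H)$ is the infimum of the $\e$ for which such a pair exists.
\end{definition}

For $m=0$ the slope condition is vacuous and we obtain $d_I$.
In general it says that $\phi$ and $\psi$ take values in the truncated smoothings $S_\e^{m\e}$ \cite[Sec.~4.2]{CMO}.
The maps in the interleaving diagram of \cite{CMO} are restrictions of those in \eqref{eq:inter}, so $d_I^m$ is the truncated interleaving distance defined there.

\subsection{Computing the distance}

\begin{definition}
The \emph{width} of a subset of a Reeb graph is the largest number of points it has at one height.
The \emph{local width} $k_\e$ is the largest width of a connected subset of $G$ or $H$ of extent at most $4\e$.
\end{definition}

The slabs in \eqref{eq:inter} have extent $4\e$, so $k_\e$ counts the contours that an $\e$-interleaving could confuse with each other.
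It is nondecreasing in $\e$ and never exceeds the larger of the two widths.
For $d=d_I^m(G,H)$ we set
\[
k=\min_{\e>d}k_\e ,
\]
and we let $k$ be the larger width if $d=\infty$.
The letter $F$ denotes a computable function.

\begin{theorem}\label{thm:main}
For rational $m\in[0,1]$, the distance $d_I^m(G,H)$ can be computed exactly in time
\begin{enumerate}
\item[(a)] $2^{O(w^3\log w)}\,n\log^2 n$, if both graphs have width at most $w$, where $w\ge2$;
\item[(b)] $F(k,g)\,n^{O(1)}$, if both graphs have first Betti number at most $g$;
\item[(c)] $F(k,\theta)\,n^{O(\theta)}$, if one of the graphs has treewidth at most $\theta$.
\end{enumerate}
The algorithms do not need to be given $k$.
\end{theorem}

\begin{proof}[Sketch proof]
To test one value of $\e$, we cut the graphs into cells of extent at most $\e$.
Once we know roughly where each cell goes, we can list a bounded number of \emph{landmarks} in it, so that some interleaving has a landmark in each of its values (Theorem~\ref{thm:normal}).
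Then \eqref{eq:inter} can be verified one cell at a time, given the images of nearby landmarks (Proposition~\ref{prop:tests}).
A sweep finds these images in case~(a).
In the other cases we find them, along with the rough positions of the cells, by Proposition~\ref{prop:dp}.
\end{proof}

The first Betti number of a Reeb graph is at most that of its domain \cite{EH}.
So part~(b) applies to contour trees, and to functions on any fixed surface or complex, with an exponent independent of the domain.
For merge trees, $k$ is bounded in terms of the parameter of \cite{TW}.
The converse fails, since a trunk carrying any number of short branches at disjoint heights has width two.

The functional distortion and universal distances satisfy $d_I\le d_{FD}\le 3d_I$ and $d_I\le d_U\le 5d_I$ \cite{BBF}, which gives the following.

\begin{corollary}
Within each time bound of Theorem~\ref{thm:main} for $m=0$, one can approximate $d_{FD}$ to a factor of $3$ and $d_U$ to a factor of $5$.
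\end{corollary}

\subsection{When is the distance tractable?}

The hardness result for merge trees \cite{Agarwal,TW} shows that $k$ cannot be removed from (b) or (c).
Conversely, $k$ alone is not enough.

\begin{theorem}\label{thm:hard}
There is a constant $k_0$ such that for every $m\in[0,1]$ it is NP-hard to distinguish $d_I^m(G,H)\le1$ from $d_I^m(G,H)\ge 3/2$, even if $k\le k_0$ and $H$ is a planar graph.
\end{theorem}

A minor-closed class that omits a planar graph has bounded treewidth \cite{RS}.
The two theorems therefore give a dichotomy.

\begin{corollary}
Let $\mathcal C$ be a minor-closed class of graphs, and require one of the two inputs to lie in $\mathcal C$.
If $\mathcal C$ omits some planar graph, then $d_I^m$ can be computed in $F(k)\,n^{O(1)}$ time.
Otherwise computing it is NP-hard for a constant value of $k$.
\end{corollary}

\section{From distances to decisions}\label{sec:decision}

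Let $I=\{0,\pm(1-m),\pm1,\pm2\}$.

\begin{lemma}\label{lem:order}
The value $k_\e$, and whether an $\e$-interleaving of slope $m$ exists, depend only on the two multigraphs and on the outcomes of the comparisons among the numbers $c+i\e$, where $c$ is the height of a vertex of $G$ or $H$ and $i\in I$.
\end{lemma}

\begin{proof}
These numbers cut $\R$ into points and open intervals, which we call classes.
Let $\delta\in\{0,(1-m)\e,\e,2\e\}$.
As $t$ runs through a class, the position of every vertex height relative to $t\pm\delta$ is fixed.
An edge meets a slab in a connected set, so the components of the slab over $[t-\delta,t+\delta]$ can be named by the edges they meet.
This description depends only on the class.
So do the widths of these components, the inclusions among them, and the way an open class attaches to its ends.

This settles $k_\e$.
It also shows that a morphism $G\to S_\e H$ amounts to one map of finite sets per class, compatible with the attachments, and that the slope condition is a condition on these maps.
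To evaluate $\Phi$ on a component $C$ at height $t$, apply $\phi$ to a vertex in $C$ if there is one.
Otherwise $C$ is a piece of an edge crossing the whole slab, and we apply $\phi$ to its point at height $t$.
Hence \eqref{eq:inter} is also a condition on the finite data.
\end{proof}

Call $\e\ge0$ \emph{critical} if $\e=(c-c')/(i-j)$ for vertex heights $c,c'$ and distinct $i,j\in I$.
There are $O(n^2)$ critical values.
They cut $(0,\infty)$ into open intervals on which $k_\e$ and the existence of an interleaving are constant.
Existence is monotone in $\e$, so a finite distance is a critical value, as for merge trees \cite{TW}.

When testing a given $\e$, we first shorten every gap longer than $5\e$ between consecutive vertex heights to exactly $5\e$.
This changes none of the comparisons in Lemma~\ref{lem:order} and none of our parameters.
We may therefore assume that all heights lie in an interval of length $5n\e$.

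\section{A normal form for interleavings}\label{sec:normal}

Fix $\e>0$ and $m$; an \emph{interleaving} now means an $\e$-interleaving of slope $m$.
Every definition and statement in this section has mirror versions, obtained by exchanging $G$ and $H$ or by reversing heights. We use these freely.

\subsection{Cells and guides}

Choose a \emph{grid} $\Gamma=\{s_1,s_2\}+\e\Z$ with $s_1\in f(G)$ and $s_2\in h(H)$ that contains no vertex height.
A \emph{grid point} is a point of $G$ or $H$ with height in $\Gamma$.
A \emph{strip} is a closed interval between consecutive elements of $\Gamma$, and a \emph{cell} is a component of the slab over a strip.
Every cell contains a grid point, every grid point lies in exactly two cells, and distinct cells meet only in grid points.
A connected set without grid points lies in one cell and has extent less than $\e$.

\begin{definition}
A \emph{guide} assigns to each cell $c$ two sets $M(c)\subseteq N(c)$ of cells of the other graph, with the following property: if a connected set of extent at most $4\e$ meets a cell of $M(c)$, then all cells it meets are in $N(c)$.
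An interleaving \emph{follows} the guide if, for each cell $c$ and each point of $c$, the value of $\phi$ or $\psi$ at that point meets a cell of $M(c)$.
\end{definition}

We fix a guide for the rest of this section.
Let $a$ be a cell of $G$ over the strip $[s,s']$.
As $u$ increases, the components of $a\cap\{f\le u\}$ induce coarser and coarser partitions of the points of $a$ at height $s$.
The values of $u$ at which the partition changes, together with the mirror values for the points at height $s'$, are the \emph{merge heights} of $a$.
There are at most as many of them as $a$ has grid points.
For a cell $c$, let $\Sigma(c)$ be the smallest $\e$-periodic set that contains $\Gamma$ and the merge heights of all cells in $N(c)$.

Let $Z\subseteq S_{2\e}G$ be the set of points that contain a grid point, that is, the union of the tracks of the grid points.
We note two sources of such points.
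For every $x\in G$ we have $\dbl{x}_{f(x)}\in Z$, because this set contains a cell.
If $q$ is a grid point of $H$, then $\Psi([q]_t)\in Z$ for all $t$ for which it is defined, because $\psi(q)$ is all of $G$ or reaches one of the levels $h(q)\pm\e\in\Gamma$.

\begin{lemma}\label{lem:rigid}
Let $b$ be a cell of $H$ and $J$ a closed interval disjoint from $\Sigma(b)$.
Let $p$ be a grid point of $G$ such that $\dbl{p}_{t_0}$ meets a cell of $M(b)$ for some $t_0\in J$.
Then the track of $p$ is defined on $J$, and it forms a component of the part of $Z$ with heights in $J$.
\end{lemma}

\begin{proof}
Since $J$ misses $\Gamma$, the slab $f\inv[t-2\e,t+2\e]$ contains the same grid points for all $t\in J$.
Call two of them linked if they are connected in the intersection of this slab with a single cell.
Two grid points are connected in the slab exactly when a chain of links joins them.
The links within cells of $N(b)$ do not depend on $t\in J$, because $t\pm2\e$ avoids their merge heights.
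All cells that meet $\dbl{p}_{t_0}$ are in $N(b)$.
Hence $\dbl{p}_t$ contains the same grid points for all $t\in J$.
So over $J$, each of the finitely many tracks making up $Z$ equals the track of $p$ or is disjoint from it.
\end{proof}

\subsection{Folding caps}

A \emph{cap} of $H$ with \emph{base} $u$ is a component $E$ of $\{h>u\}$ that contains no grid point.
Its \emph{span} is $[u,v]$, where $v=\max h(E)<u+\e$.
Two caps are nested or disjoint, and there are finitely many maximal caps.
The mirror image of a cap under reversal of heights is a \emph{cup}.
For $\delta\in\{\e,2\e\}$ put
\[
U_\delta(E)=\{[y]^\delta_t : y\in E,\ u+\delta<t\le h(y)+\delta\}\subseteq S_\delta H .
\]
Its members at height $t$ are the components of $E\cap\{h\ge t-\delta\}$, and each of them reaches the level $t-\delta$.
The \emph{root} of $U_\delta(E)$ is the point of $S_\delta H$ at height $u+\delta$ that contains $E$.
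We say that $\phi$ \emph{enters} $E$ if it takes a value in $U_\e(E)$.

\begin{lemma}\label{lem:cap}
The set $U_\delta(E)$ is open, and its root is its only boundary point.
Each component of $\phi\inv(U_\e(E))$ has a boundary point that $\phi$ maps to the root.
\end{lemma}

\begin{proof}
The preimage of $U_\delta(E)$ under the quotient map is the open set of pairs $(y,t)$ with $y\in E$ and $t>u+\delta$.
Its closure is compact and adds only pairs $(y,u+\delta)$ with $y\in\overline E$, all of which map to the root.
The heights in $U_\e(E)$ avoid $\Gamma$, while $G$ has a grid point.
So $\phi\inv(U_\e(E))$ is a proper open subset of the connected graph $G$, and each of its components has a boundary point outside it.
\end{proof}

If a value $\phi(x)$ contains no grid point, then it reaches exactly one boundary level of its slab.
Suppose this is the lower one. Then $\phi(x)$ is a component of $\{h\ge f(x)-\e\}$.
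It has arbitrarily small neighborhoods that are caps, and it belongs to $U_\e(E)$ for every cap $E$ containing it.
The same reasoning applies to the points of $S_{2\e}G\setminus Z$.

The next lemma moves $\phi$ out of a cap while leaving $\psi$ unchanged.

\begin{lemma}[Folding]\label{lem:fold}
Let $(\phi,\psi)$ be an interleaving that follows the guide.
Let $E$ be a cap in a cell $b$ of $H$ whose span $[u,v]$ misses $\Sigma(b)$, and put $J=[u+\e,v+\e]$.
Let $q$ be a point with $h(q)\ge v$ in the component of $b\cap\{h\ge u\}$ that contains $E$, and assume
\begin{equation}\label{eq:safe}
\Psi([q]_t)\in Z\qquad\text{for all }t\in J .
\end{equation}
Define $\phi'(x)=[q]_{f(x)}$ if $\phi(x)\in U_\e(E)$, and $\phi'(x)=\phi(x)$ otherwise.
Then $(\phi',\psi)$ is an interleaving that follows the guide.
\end{lemma}

\begin{proof}
Let $\Omega=\phi\inv(U_\e(E))$.
Since $v\le h(q)\le u+\e$, the track of $q$ is defined on $J$, and $z=[q]_{u+\e}$ is the root of $U_\e(E)$.
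So $\phi'$ is a morphism by Lemma~\ref{lem:cap}.

Let $x\in\Omega$.
The only cell met by $\phi(x)$ is $b$, and $\phi'(x)$ meets $b$ too, so the guide is still followed.
The slope condition for $\phi(x)$ gives $f(x)-(1-m)\e\le v\le h(q)\le f(x)$, so $q$ witnesses the slope condition for $\phi'(x)$.

We check the first identity of \eqref{eq:inter} at $x$.
Let $K$ be the closure of the component of $x$ in $\Omega$.
It contains a point $x_0$ with $\phi(x_0)=z$, so $\Psi(z)=\dbl{x_0}_{f(x_0)}$ contains a grid point $p$.
The set $\Psi(z)$ contains $\psi(q)$ and hence meets a cell of $M(b)$.
Both
\[
\{\dbl{x'}_{f(x')}:x'\in K\}\qquad\text{and}\qquad\{\Psi([q]_t):t\in J\}
\]
are connected subsets of $Z$ with heights in $J$, and both contain $\Psi(z)$.
By Lemma~\ref{lem:rigid} they lie on the track of $p$.
That track has one point at height $f(x)$, so $\Psi(\phi'(x))=\dbl{x}_{f(x)}$.

For the second identity, let $y\in H$, $t=h(y)$ and $C=\psi(y)$.
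It suffices to show $\Phi'(C)=\Phi(C)$.
If $C$ has a point outside $\Omega$, we evaluate both sides there.
Otherwise $C\subseteq\Omega\ne G$, so $C$ contains a point $x$ with $f(x)=t\pm\e$.
If $f(x)=t-\e$, then $t>u+2\e$ and $\Phi(C)\in U_{2\e}(E)$.
This is impossible, since $\Phi(C)$ contains $y$, which is higher than all of $E$.
So $f(x)=t+\e$, and $t\in(u,v]$.
The slab over $[t-2\e,t+2\e]$ then contains all of $b$.
Both $\phi(x)$ and $\phi'(x)$ meet $b$, so $\Phi'(C)=\Phi(C)$.
\end{proof}

\subsection{Landmarks}

Call a maximal cap or cup in a cell $c$ \emph{essential} if its span meets $\Sigma(c)$.
Let $\Sigma'(c)$ be the smallest $\e$-periodic set that contains $\Sigma(c)$ and the bases of all essential caps and cups in $c$ and in the cells of $N(c)$.

\begin{definition}
Let $b$ be a cell of $H$.
For each $s\in\Sigma'(b)$ in the strip of $b$, choose by a fixed rule one highest point in each component of $b\cap\{h\ge s\}$ and of $b\cap\{h>s\}$.
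These are the \emph{upper landmarks} of $b$, and \emph{lower landmarks} are defined symmetrically.
The \emph{landmarks} of a cell are its grid points and its upper and lower landmarks.
\end{definition}

The landmarks are determined by the guide, without reference to an interleaving.

\begin{theorem}[Normal form]\label{thm:normal}
If some interleaving follows the guide, then there is one that follows the guide and has a landmark in each of its values.
\end{theorem}

\begin{proof}
\textbf{First step.}
We arrange that every maximal cap or cup entered by $\phi$ or $\psi$ is essential.
Suppose $\phi$ enters an inessential maximal cap $E$ with base $u$ in a cell $b$.
By maximality, the component of $\{h\ge u\}$ containing $E$ has a grid point.
A path can leave $b$ only at a grid point, so the component of $b\cap\{h\ge u\}$ containing $E$ also has a grid point $q$.
As $u\notin\Gamma$, this point is at the top of the strip.
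Condition \eqref{eq:safe} holds for grid points, so Lemma~\ref{lem:fold} applies.
The new values contain $q$, and hence lie in no cap or cup.
Finitely many such folds and their mirror versions complete the step.

\textbf{Second step.}
Call a cap \emph{bare} if it contains no upper landmark, and a cup bare if it contains no lower landmark.
We arrange that no bare cap or cup is entered, while keeping the property from the first step.
This proves the theorem: a value without landmarks would make its map enter a bare cap or cup, namely a small enough neighborhood of that value.

Suppose $\phi$ enters a bare cap in a cell $b$.
Then it enters a maximal bare cap $E$, with span $[u,v]$, and also the maximal cap $E^*\supseteq E$, which must be essential.
The span of $E$ misses $\Sigma'(b)$.
Indeed, $E$ is a component of $b\cap\{h>u\}$, and it contains a component of $b\cap\{h\ge s\}$ for each $s\in(u,v]$.
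The base of $E^*$ lies in $\Sigma'(b)$, so it is less than $u$.

Let $C\subseteq E^*$ be the component of $\{h\ge u\}$ containing $E$.
By the maximality of $E$, it contains an upper landmark $q$, chosen for some $s\notin[u,v]$.
If $s>v$, then $h(q)>v$.
If $s<u$, then $q$ is a highest point of a set containing $C$.
In both cases $h(q)\ge v$.

It remains to verify \eqref{eq:safe} on $J=[u+\e,v+\e]$.
The root $z=[q]_{u+\e}$ is a value of $\phi$ by Lemma~\ref{lem:cap}, so $\Psi(z)\in Z$.
Suppose that $\Psi([q]_t)\notin Z$ for some $t\in J$.
Since $[q]_t\in U_\e(E^*)$, it contains a point $y\in b$ of height $t-\e$.
Then $\psi(y)\subseteq\Psi([q]_t)$ and $\psi(y)\subseteq\{f\le t\}$.
The set $\Psi([q]_t)$ has extent less than $\e$, so it cannot reach the upper level $t+2\e$.
It therefore belongs to $U_{2\e}(E')$ for a maximal cap $E'$ of $G$ with base $u'<t-2\e$.

It follows that $\psi(y)\in U_\e(E')$.
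So $E'$ is essential and its cell lies in $M(b)$, which gives $u'+2\e\in\Sigma'(b)$.
Since $J$ misses $\Sigma'(b)$ and $u'+2\e<t$, the root of $U_{2\e}(E')$ lies below all of $J$.
By Lemma~\ref{lem:cap}, the image under $\Psi$ of the track of $q$ stays in $U_{2\e}(E')$ throughout $J$.
This contradicts $\Psi(z)\in Z$.

Hence Lemma~\ref{lem:fold} applies.
The new values lie in $U_\e(E^*)$, so the property from the first step is kept and no new cup is entered.
They contain $q$, so they lie in no bare cap.
Each fold thus reduces the finite number of maximal bare caps and cups that are entered.
\end{proof}

To count landmarks, note that in a cell of width $\ell$, a given height lies in the spans of $O(\ell)$ maximal caps and cups and gives rise to $O(\ell)$ landmarks.
Indeed, unless it is the whole cell, each of the sets involved has a point at that height or immediately next to it.
The same bounds hold for all cells over one strip together, with $\ell$ the width of the graph.

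\section{Local tests and graphs of bounded width}\label{sec:width}

A \emph{label} for a cell $c$ assigns to each landmark $p$ of $c$ a landmark $\lambda_c(p)$ of a cell in $N(c)$, at a height within $\e$ of that of $p$.
Given labels for all cells, a cell $a$ of $G$ \emph{passes its test} if there is a continuous height-preserving map $\phi_a\colon a\to S_\e H$ such that
\begin{enumerate}
\item[(i)] $\phi_a(p)=[\lambda_{a'}(p)]_{f(p)}$ for every landmark $p$ of $a$ and every cell $a'$ containing $p$;
\item[(ii)] for every $x\in a$, the value $\phi_a(x)$ satisfies the slope condition and contains a landmark $q$ of a cell $b\in N(a)$ with $\lambda_b(q)\in\dbl{x}_{f(x)}$.
\end{enumerate}
The test for a cell of $H$ is symmetric.

\begin{proposition}\label{prop:tests}
If an interleaving follows the guide, then some choice of labels passes all tests.
If some choice of labels passes all tests, then an interleaving exists.
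\end{proposition}

\begin{proof}
Take an interleaving as in Theorem~\ref{thm:normal}, and let $\lambda_c(p)$ be a landmark in its value at $p$.
By the definition of a guide, this landmark belongs to a cell of $N(c)$.
The restriction of $\phi$ to $a$ satisfies (i).
It satisfies (ii) because, for a landmark $q\in\phi(x)$ of a cell $b$, we have $\lambda_b(q)\in\psi(q)\subseteq\Psi(\phi(x))=\dbl{x}_{f(x)}$.

Conversely, by (i) the maps $\phi_a$ agree at grid points and glue to a morphism $\phi$. We obtain $\psi$ in the same way.
For $q$ as in (ii), condition (i) for $b$ gives $\lambda_b(q)\in\psi(q)$.
Hence $\Psi(\phi(x))=\dbl{\lambda_b(q)}_{f(x)}=\dbl{x}_{f(x)}$.
The other identity is symmetric.
\end{proof}

\subparagraph{Evaluating a test}
Let $a$ have width $\ell$, and let the cells of $N(a)$ have $Q$ landmarks in total.
Cut the strip of $a$ into classes at the numbers $c+i\e$, where $i\in I$ and $c$ is the height of a vertex or of a landmark mentioned in (i) or (ii).
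Over an open class, $a$ and the smoothings consist of disjoint arcs.
Each arc of $a$ must follow the track of one of the $Q$ landmarks, and whether that landmark satisfies (ii) does not vary within the class.
So there are at most $Q^\ell$ choices per class.
We sweep upward, maintaining the set of choices that extend to all lower classes.
Conditions (i) and (ii), and continuity between consecutive classes, reduce to \emph{connectivity queries}: are two given points connected in a given slab?
For the slope condition, we ask whether $q$ has height within $(1-m)\e$ of $t$ or is connected in its slab to a point of height $t\pm(1-m)\e$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $M(c)$ and $N(c)$ consist of the cells of the other graph whose strips are within distance $\e$ and $6\e$, respectively, of the strip of $c$.
This is a guide, and every interleaving follows it.

There are $O(n)$ strips, each with $O(w)$ cells and $O(w)$ merge heights.
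Each $N(c)$ involves $O(1)$ strips.
So the sets $\Sigma(c)$ of the cells over one strip have $O(w)$ residues modulo $\e$ in total, and each strip has $O(w^2)$ essential caps and cups.
The sets $\Sigma'(c)$ over a strip then have $O(w^2)$ residues, which gives $O(w^3)$ landmarks and $2^{O(w^3\log w)}$ choices of labels per strip.
Union--find sweeps and graph searches within the cells find all landmarks in $w^{O(1)}n\log n$ time.

To answer connectivity queries, build a balanced binary tree on the sorted vertex heights.
For the height range of each node, store the partition of the at most $2w$ boundary points of its slab into components.
To answer a query, cut its slab at the heights of the two points and compose $O(\log n)$ stored partitions. This takes $w^{O(1)}\log n$ time.
One test thus costs $2^{O(w\log w)}(n'+1)\log n$ time, where $n'$ is the number of vertices in the $O(1)$ surrounding strips.

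A test reads labels from $O(1)$ consecutive strips.
We process the strips from bottom to top.
At each step we keep those labelings of the last $O(1)$ strips that extend downward so as to pass all tests that read only processed strips.
By Proposition~\ref{prop:tests}, this decides whether an interleaving exists, in $2^{O(w^3\log w)}n\log n$ time.

The critical values are entries of $O(1)$ implicit matrices with $O(n)$ sorted rows and columns.
An entry of given rank in such a matrix can be selected in $O(n)$ time \cite{FJ}.
So $O(\log n)$ decisions find the largest critical value with a negative answer (or $0$) and the smallest with a positive answer (or $\infty$).
One more decision between the two tells us which of them is the distance.
\end{proof}

\section{Graphs of bounded local width}\label{sec:local}

When the width is large, the guide used above gives too many landmarks.
We now search for a small guide and for the labels at the same time.

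\subsection{Coarse matchings}

Let $A$ and $B$ be connected graphs of degree at most $r$, and let $V$ be the disjoint union of their vertex sets.
A \emph{coarse matching} is a map $\gamma\colon V\to V$ that sends each graph to the other and satisfies
\begin{equation}\label{eq:coarse}
\dist(\gamma c,\gamma c')\le r\ \text{ for adjacent }c,c',\qquad \dist(c,\gamma\gamma c)\le r\ \text{ for all }c.
\end{equation}
For $c,c'$ in the same graph, it follows that
\begin{equation}\label{eq:qi}
\dist(\gamma c,\gamma c')\le r\dist(c,c'),\qquad \dist(c,c')\le r\dist(\gamma c,\gamma c')+2r.
\end{equation}
A \emph{step} moves from a vertex $c$ to a neighbor or to $\gamma c$.
A \emph{local problem of order $r$} has one test for each $c\in V$, which reads only $\gamma$ and the labels at vertices reachable from $c$ in at most $r$ steps.
A \emph{solution} is a coarse matching and a labeling $V\to\{1,\dots,r\}$ that pass all tests.
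We include \eqref{eq:coarse} in the tests.

\begin{proposition}\label{prop:dp}
Whether a local problem of order $r$ has a solution can be decided with $F(r,\theta)\,|V|^{O(\theta)}$ operations and test evaluations if $A$ has treewidth at most $\theta$, where $\theta\ge1$.
If $A$ and $B$ have first Betti number at most $g$, then $F(r,g)\,|V|^{O(1)}$ suffice.
\end{proposition}

We first show how this implies the rest of the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and (c)]
We test one value of $\e$ in each open interval cut out by the critical values, in increasing order.
At the first success we return the left end of the interval, and if there is none we return $\infty$.
By Lemma~\ref{lem:order}, every tested value has $k_\e\le k$.

Fix such an $\e$ and compute $\ell=k_\e$.
Let $A$ be the graph whose vertices are the cells of $G$, two being adjacent if they intersect; this is a mapper graph of $G$ \cite{SMC}.
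Define $B$ from $H$ in the same way.
Both are connected, with $O(n^2)$ vertices and degree at most $2\ell$.
Since $A$ is a minor of a subdivision of $G$, its first Betti number is at most that of $G$, and its treewidth is at most the larger of $2$ and the treewidth of $G$.
The same holds for $B$ and $H$.

A connected set of extent at most $4\e$ has at most $10\ell$ grid points.
So it meets at most $20\ell$ cells, and these form a connected subgraph.
Any map $\gamma$ exchanging $A$ and $B$ therefore defines a guide, in which $M(c)$ and $N(c)$ are the balls of radius $20\ell$ and $40\ell$ about $\gamma c$.

Every interleaving follows such a guide.
For each cell $a$ of $G$, choose $x_a\in a$ and a cell $\gamma a$ meeting $\phi(x_a)$, and do the same for $H$.
All values of $\phi$ on $a$ are subsets of $\Phi([x_a]_{f(x_a)})$, so all cells they meet are within $20\ell$ of $\gamma a$.
Adjacent cells share a point, so their images under $\gamma$ are within $40\ell$ of each other.
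For $y\in\phi(x_a)\cap\gamma a$, the set $\psi(y)\subseteq\dbl{x_a}_{f(x_a)}$ meets a cell within $20\ell$ of both $a$ and $\gamma\gamma a$.
Thus \eqref{eq:coarse} holds for every $r\ge40\ell$.

For these guides, the landmarks of $c$ depend only on the values of $\gamma$ on $\{c\}\cup N(c)$, and their number is bounded in terms of $\ell$.
A label can therefore be stored as an index in a list of bounded length.
The tests of Section~\ref{sec:width} then form a local problem whose order is a computable function of $\ell$, and each test takes $F(\ell)\,n^{O(1)}$ time.
By Proposition~\ref{prop:tests}, it has a solution exactly when an interleaving exists.
Now apply Proposition~\ref{prop:dp}.
\end{proof}

\subsection{The dynamic program}

\begin{lemma}\label{lem:windows}
Let $\mathcal W$ be a list of subsets of $V$, each of size at most $s$.
There is an algorithm using $F(r,s)\,(|\mathcal W|+|V|)^{O(1)}$ operations and test evaluations that accepts only if a solution exists.
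It accepts whenever there are a solution and a tree decomposition of $A$ such that, for each bag $X$, some member of $\mathcal W$ contains all vertices within distance $r^3+r$ of $X\cup\gamma X$.
\end{lemma}

\begin{proof}
A \emph{state} is a triple $(D,P,\sigma)$ of the following kind.
The set $P$ is contained in some $W\in\mathcal W$, and $\sigma$ gives each vertex of $P$ a label and a value of $\gamma$ in $W$.
The set $D\subseteq V$ is such that every edge of $A$ or $B$ leaving $D$ has both ends in $P$.
As $A$ and $B$ are connected, $D$ is determined by $P$, by $D\cap P$, and by the membership of one fixed vertex of each graph.
So there are $F(r,s)\,|\mathcal W|$ states, and we can list them.

Call a state \emph{valid} if $\sigma$ extends to $D\cup P$ so that the test of each vertex of $D$ reads only vertices of $D\cup P$ and passes.
We first mark the states with $D=\{c\}\subseteq P$ that are valid.
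Then we repeatedly mark $(D,P,\sigma)$ if there are marked states $(D_i,P_i,\sigma_i)$, $i=1,2$, such that $\sigma,\sigma_1,\sigma_2$ agree on overlaps and
\begin{equation}\label{eq:join}
D=D_1\sqcup D_2,\qquad P_i\subseteq D\cup P,\qquad (P\cup P_1\cup P_2)\cap D_i\subseteq P_i .
\end{equation}
We accept if $(V,\emptyset,\emptyset)$ gets marked.
By \eqref{eq:join}, the sets $D_1\cup P_1$ and $D_2\cup P_2$ overlap only in $P_1\cap P_2$, and $D_i\cup P_i$ meets $P$ only in $P_i$.
So the two extensions and $\sigma$ can be combined, and every marked state is valid.
This proves the first claim.

Now fix a solution and a rooted tree decomposition as in the statement.
Say that two vertices \emph{interact} if one is reachable from the other in at most $r$ steps.
For $D\subseteq V$, let $P(D)$ be the set of vertices in interacting pairs with exactly one member in $D$.
These sets satisfy \eqref{eq:join} whenever $D=D_1\sqcup D_2$.
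It therefore suffices to build $V$ from singletons by disjoint unions of two sets at a time, so that for each set $D$ used, $P(D)\cup\gamma P(D)$ lies in a member of $\mathcal W$.
The restrictions of the solution then give states, all of which get marked.

Put $\bar c=c$ for $c\in A$ and $\bar c=\gamma c$ for $c\in B$.
If $c$ and $c'$ interact, then $\dist(\bar c,\bar c')\le r^2$.
Assign each $c\in V$ to the highest node whose bag contains $\bar c$.
At a node with bag $X$, unite one by one the sets assigned to the subtrees of its children and the singletons assigned to the node itself.
Let $D$ be any union of these parts.
If $c\in D$ and $c'\notin D$, then every path in $A$ from $\bar c$ to $\bar c'$ meets $X$.
So for each $c\in P(D)$, the vertex $\bar c$ is within $r^2$ of $X$.
By \eqref{eq:coarse}, both $c$ and $\gamma c$ are within $r^3+r$ of $X\cup\gamma X$.
\end{proof}

Taking for $\mathcal W$ all unions of $2(\theta+1)$ balls of radius $r^3+r$ proves the first part of Proposition~\ref{prop:dp}.

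\subsection{Keeping the loops out of the exponent}

Call a vertex a \emph{junction} if at least three of its edges lie on cycles.
A graph with first Betti number at most $g$ has at most $2g$ junctions, by counting degrees in the union of its cycles.
A coarse matching need not send junctions near junctions, because it can collapse short cycles.
The next lemma shows that the junctions for which this happens do not force large bags.

\begin{lemma}\label{lem:loops}
There is a computable $\rho=\rho(r,g)$ with the following property.
Let $A$ and $B$ have first Betti number at most $g$, and let $\gamma$ be a coarse matching.
Call a junction $a$ of $A$ \emph{anchored} if $\gamma a$ is within distance $\rho$ of a junction of $B$.
Then $A$ has a tree decomposition in which each bag is covered by the balls of radius $\rho$ about the anchored junctions and three further vertices.
\end{lemma}

\begin{proof}
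Given $s\ge1$, we use integers $s<s_1<s_2<L$, each sufficiently large in terms of $r$ and the previous one.
All requirements on them come from \eqref{eq:qi} and are met by linear functions.
There are at most $4g^2$ distances between junctions of $A$.
By iterating $s\mapsto L$, we can therefore choose $s$, bounded in terms of $r$ and $g$, so that none of these distances lies in $(s,L]$.
Let $\rho$ be an upper bound for the resulting $s_1$.

Choose a maximal set of junctions of $A$ at pairwise distance more than $s$, and call them \emph{centers}.
They are more than $L$ apart, and the balls of radius $s$ about them contain all junctions.
Contract each of these balls to a vertex, obtaining $A'$.
An edge on a cycle of $A'$ is also on a cycle of $A$.
So if $K\subseteq A'$ is a subdivision of $K_4$, then its four branch vertices are contracted balls.
We claim that the center $a$ of each of them is anchored.

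The annulus $R=\{x: s<\dist(a,x)\le L-s\}$ contains no junction and meets no contracted ball.
Hence a simple path of $A'$ with both ends on $K$ cannot leave $K$ at a vertex of $R$, since that vertex would have a third edge on a cycle.
In particular, a shortest path from a vertex of $K\cap R$ to the ball of $a$ stays in $K$.
So $K\cap R$ consists of three geodesic segments, one on each path of $K$ leaving that ball.
Let $z_1,z_2,z_3$ be their vertices at distance $s_2$ from $a$.
No two of these are connected within $R$, as a connecting path would have to leave $K$.
On the other hand, they are all connected in $A$ by paths that stay at distance at least $s_2$ from $a$, because $K_4$ minus a vertex is connected.

Let $O$ be the ball of radius $s_1$ about $\gamma a$ in $B$.
We transfer paths between $A$ and $B$ by applying $\gamma$ and joining consecutive images by paths of length at most $r$.
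Since $s_2$ is large compared with $s_1$, the three vertices $\gamma z_i$ lie in one component $Y$ of $B\setminus O$.
Let $e_i$ be the edge by which a shortest path from $\gamma z_i$ to $\gamma a$ enters $O$.

Suppose $e_i=e_j$ with $i\ne j$.
Then $\gamma z_i$ and $\gamma z_j$ are joined by a path whose distance from $\gamma a$ stays in $(s_1,rs_2]$.
Transfer it to $A$, and join its ends to $z_i$ and $z_j$ by paths of length at most $r$.
Since $s_1$ is large compared with $s$, and $L$ is large compared with $s_2$, the result lies in $R$. This is a contradiction.

So $e_1,e_2,e_3$ are distinct edges between the connected sets $O$ and $Y$.
Attach them as pendant edges to a spanning tree of $O$, and take the median of the three new leaves.
Each of the three edges leading from the median toward these leaves lies on a cycle through $Y$.
Thus $O$ contains a junction, and the claim follows.

Deleting the vertices of anchored centers from $A'$ therefore leaves a graph with no subdivision of $K_4$.
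Such a graph has a tree decomposition with bags of size at most three.
Add the deleted vertices to every bag, and expand the contracted balls.
\end{proof}

For the second part of Proposition~\ref{prop:dp}, form one set for every choice of six vertices of $V$: the union of the balls of radius $r^3+r+(r+1)\rho$ about these vertices and about all junctions of $A$ and $B$.
There are at most $|V|^6$ such sets, and their size is bounded in terms of $r$ and $g$.
By Lemma~\ref{lem:loops} and \eqref{eq:qi}, they satisfy the condition of Lemma~\ref{lem:windows} for every solution.
This completes the proofs of Proposition~\ref{prop:dp} and Theorem~\ref{thm:main}.

\section{Full proof of hardness}\label{sec:hard}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
It is NP-hard to decide whether a planar graph $X$ of degree at most four is $3$-colorable \cite{GJS}.
We may assume that $X$ is connected and has an edge.

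\textbf{Construction.}
For each vertex $v$ of $X$, the graph $H_0$ has a vertex $v$ at height $4$, joined to a vertex $v^-$ at height $0$.
For each edge $e=uv$ of $X$, it has a vertex $e$ at height $16$, joined to $u$ and $v$.
The graph $G_0$ has the vertices $v^-$ at height $0$, each joined to three vertices $(v,1),(v,2),(v,3)$ at height $4$.
For each edge $e=uv$ and each injection $\chi\colon\{u,v\}\to\{1,2,3\}$, it has a vertex $(e,\chi)$ at height $16$, joined to $(u,\chi(u))$ and $(v,\chi(v))$.
Forgetting colors gives a morphism $\pi\colon G_0\to H_0$.

For every point $y\in H_0$ of integer height $j$, attach to $y$ an edge ending in a new leaf at height $j+3$.
Likewise add to $G_0$ an \emph{apex} at height $j+3$, joined by \emph{legs} to all points of $\pi\inv(y)$, its \emph{feet}.
This gives $H$ and $G$, and $\pi$ extends to a surjective morphism $G\to H$.
The graph $H$ is planar.
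Every downward path in $H$ lifts to $G$, starting from any point over its beginning.

\textbf{Upper bounds.}
We claim that points $x,x'$ of height $t$ with $\pi(x)=\pi(x')$ are connected in $f\inv[t-2,t+2]$.
This is clear if they lie on legs whose apex has height at most $t+2$.
Otherwise there is a downward path from $\pi(x)$ to a point of $H_0$ at height $j=\max(0,\lceil t-2\rceil)$, and we lift it from $x$ and from $x'$.
If $j=0$, the lifts end at the same point.
If not, their ends are joined through an apex at height $j+3<t+2$.

By the claim, $\phi(x)=[\pi(x)]_{f(x)}$ and $\psi(\pi(x))=[x]_{f(x)}$ are well defined for $\e=2$.
They form an interleaving of every slope, so $d_I^m\le2$ and $k\le k_{5/2}$.
A connected set of extent at most $10$ cannot reach both height $4$ and height $16$.
It therefore involves the gadgets of at most one vertex of $X$ and its incident edges, or of one edge, and so its width is at most a constant $k_0$.

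A $3$-coloring of $X$ gives a morphism $\sigma\colon H\to G$ with $\pi\sigma=\mathrm{id}$.
For $\e=1$, put $\phi(x)=[\pi(x)]_{f(x)}$ and $\psi(y)=[\sigma(y)]_{h(y)}$.
The claim, applied to $x$ and $\sigma\pi(x)$, shows that this is an interleaving of every slope.
So $d_I^m\le1$.

\textbf{Lower bound.}
Suppose that $(\phi,\psi)$ is an $\e$-interleaving with $\e<3/2$.
A point $y\in H_0$ of height $t$ has an upward path to height $t+3$, and hence so does $\psi(y)$.
If $\psi(y)$ missed $G_0$, it would lie on the legs of one apex whose feet have height $j<t-\e$.
Its upward paths would then end by height $j+3+\e<t+3$.
So $\psi(y)$ meets $G_0$.
As $2\e<3$, no slab of extent $2\e$ contains both an apex and its feet.
Thus $S_\e G_0$ embeds in $S_\e G$, and $\psi$ restricts to a morphism $H_0\to S_\e G_0$.

Each $\psi(v)$ contains exactly one vertex $(v',i)$ of $G_0$, and we give $v$ the color $i$.
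For an edge $e=uv$ of $X$, the set $\psi(e)$ contains exactly one vertex $(e',\chi)$.
Along each of the two edges of $H_0$ at $e$, the map $\psi$ follows an edge of $G_0$ from $(e',\chi)$ to the vertex in $\psi(u)$ or $\psi(v)$.
The midpoints of these two edges of $H_0$ are not connected in $h\inv[10-2\e,10+2\e]$, so by \eqref{eq:inter} they have different images under $\psi$.
Hence both edges at $(e',\chi)$ are used, and $u$ and $v$ receive different colors.
So $X$ is $3$-colorable.
\end{proof}

\section{Conclusion and discussion}\label{sec:conclusion}

We have shown that the interleaving distance of Reeb graphs, and each of its truncated variants, can be computed exactly when few contours interact at the relevant scale and one of the graphs has bounded treewidth.
Each condition by itself leaves the problem NP-hard.
By the normal form, the number of vertices within a window of heights plays no role in the parameter.

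Our bounds are not yet practical.
We have not tried to optimize the functions $F$, and on merge trees the dependence on the parameter in \cite{TW} is much better.
A smaller set of landmarks would improve all three parts of Theorem~\ref{thm:main}.

Two questions remain open.
We do not know whether the treewidth can be removed from the exponent in part~(c), as Lemma~\ref{lem:loops} does for the number of loops.
We also do not know whether the functional distortion and universal distances have normal forms like Theorem~\ref{thm:normal}, which could turn our approximations of them into exact algorithms.

\end{document}
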